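# Controlling the false discovery proportion under arbitrary dependence at no asymptotic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test $m$ location hypotheses from $N$ independent observations whose coordinates have an arbitrary and unknown dependence. First, from an arbitrarily small fraction of the sample, we build an upper confidence bound on the false discovery proportion (FDP) of any set selected with the remaining data. Its coverage holds for all $m$ and $N$ when the noise is symmetric. Second, under a fourth moment condition, the bound asymptotically counts only the true nulls and the signals that a latent factor could erase, uniformly in $m$ and in the dependence. A converse shows that such signals cannot be certified. Third, without such confounding, any procedure whose FDP is asymptotically below the nominal level is matched by a procedure with finite sample FDP control. In the two-group model, with one-sided or atomless effects, one procedure has under every dependence at least the power that is optimal under independence. The rate of the bound is a power of a logarithm, and no polynomial rate is possible.

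## 1. Introduction

### 1.1. Motivation

When test statistics are strongly correlated, the proportion of errors among the rejections fluctuates widely around its mean. It is then natural to require

$$\mathbb P(\mathrm{FDP}>\alpha)\le\zeta. \tag{1}$$

Romano and Wolf (2007) proposed a general route to (1). Delattre and Roquain (2015) corrected it for finite $m$ and justified it asymptotically for weak dependence and for certain known one-factor models. They singled out permutation tests under an arbitrary and unknown dependence as a crucial remaining case. Ten years later, Hemerik (2025) reported knowing no powerful finite sample method for (1) that is free of dependence assumptions.

Power is a difficulty even when the dependence is known. For small $\zeta$, the critical values of Delattre and Roquain guard against an unfavourable value of the factor, and they can lose most of the discoveries available under independence. We therefore ask how much power must be given up to obtain (1) in finite samples, without any knowledge of the dependence. In location models, we show that asymptotically none is lost, unless the signal is confounded with the noise.

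### 1.2. Existing work and main contributions

Permutation envelopes [Hemerik, Solari and Goeman (2019); Blanchard, Neuvial and Roquain (2020)] are valid under arbitrary dependence. They rest on upper quantiles of null counts, which under strong dependence lie far above the typical counts. Asymptotically accurate envelopes were studied by Meah, Blanchard and Roquain (2024), essentially under independence. Jeng (2021) gives lower bounds on the signal proportion under arbitrary covariance.

Another line of work estimates and removes the effect of the dependence [Fan, Han and Gu (2012); Fan and Han (2017); Wang et al. (2017); Zheng et al. (2026)]. Its guarantees are asymptotic. They require conditions such as a known covariance, a factor structure, sparsity, negative controls or a factorization of empirical distributions. The closest result to ours is that of Carpentier et al. (2021). In the one-sided Gaussian equi-correlated model, they obtain asymptotic error control with at least the power of the Benjamini–Hochberg procedure under independence.

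Our contributions are the following.

- We give an FDP bound for an arbitrary selection rule, valid in finite samples under arbitrary unknown dependence (Theorem 3.1).
- We show that this bound is sharp up to an explicit confounding term (Theorem 3.2), and that confounding is an obstacle for every method (Theorem 3.3). No condition links $m$ to $N$.
- Without confounding, finite sample FDP control costs an arbitrarily small fraction of the sample and of the level $\alpha$, relative to *any* competitor (Theorem 4.2).
- In the two-group model, independence is the least favourable dependence. One procedure attains this benchmark without knowing the distribution of the effects or of the noise (Theorem 4.4).

These results describe what is achievable. The procedure is not a variant of Romano and Wolf's algorithm, and our constants are far too large to give practical power guarantees.

### 1.3. Multiple testing framework

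We observe

$$Z_j=\theta+E_j\in\mathbb R^m,\qquad 1\le j\le N,$$

with i.i.d. noise vectors $E_j$ and $\theta\in\Theta^m$. Here $\Theta=\mathbb R$ (two-sided case) or $\Theta=[0,\infty)$ (one-sided case). Put $\mu=\sqrt N\theta$. Let $\mathcal H_0=\{i:\theta_i=0\}$, let $\mathcal H_1$ be its complement, and let $m_0,m_1$ be their sizes. Error control uses only

$$E_1\text{ and }-E_1\text{ have the same distribution.}\tag{Sym}$$

This holds for the paired differences in any two-sample shift model. Power results use, with $\Gamma=\operatorname{Cov}(E_1)$,

$$\mathbb E E_1=0,\qquad \Gamma_{ii}\le1,\qquad \mathbb E E_{1,i}^4\le K\quad\text{for all }i.\tag{Mom}$$

Neither condition restricts the correlations.

### 1.4. Type I error rate and confounding

For $R\subset\{1,\dots,m\}$, let $V(R)=|R\cap\mathcal H_0|$ and $\mathrm{FDP}(R)=V(R)/(|R|\vee1)$.

Call $h\in\mathbb R^m$ a *$D$-shift* if $h=\Gamma a$ with $a^\top\Gamma a\le D^2$. Equivalently, $h=\Gamma^{1/2}w$ with $|w|\le D$, so that $h$ results from moving the latent factors by at most $D$. Call $h$ *$\delta$-compatible* if

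$$\#\{i:\operatorname{dist}(\mu_i-h_i,\Theta)>\delta\}\le\delta m.$$

This is no restriction in the two-sided case. Define

$$V^*_{D,\delta}(R)=\max_h\ \#\{i\in R:|\mu_i-h_i|\le\delta\},$$

where $h$ ranges over the $\delta$-compatible $D$-shifts. This quantity is nondecreasing in $D$ and $\delta$, and

$$V(R)\le V^*_{D,\delta}(R)\le V(R)+V^*_{D,\delta}(\mathcal H_1).\tag{2}$$

## 2. Building a bounding device

### 2.1. Principle

A small held-out sample says little about any single effect. If the noise is weakly dependent, it nevertheless reveals the *distribution* of the effects in a large set $R$, by deconvolution. We split the noise into a factor part and a weakly dependent remainder. The factor part may not be identifiable, so we maximize over its plausible values. All errors are calibrated by sign flips, so that coverage does not rely on a Gaussian approximation.

Several ingredients are known: data splitting [Cox (1975)], Fourier estimation of the null proportion [Jin (2008)], counting effects from a noisy pilot sample [Brennan, Vinayak and Jamieson (2020)], and removal of principal factors [Fan, Han and Gu (2012)]. Orthogonal groups of sign flips appear in Koning and Hemerik (2024). Our choice of scale borrows the pigeonhole argument of the strong regularity lemma [Alon et al. (2000)].

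### 2.2. Definition

Let $n=2^q\ge2$ with $2n\le N$. Let $R\neq\emptyset$ be chosen without using the last $2n$ observations. Let $p^{(1)}$ and $p^{(2)}$ be the uniform probabilities on $R$ and on $\{1,\dots,m\}$. Put

$$\omega=\tfrac12(p^{(1)}+p^{(2)}),\quad \Omega=\operatorname{diag}(\omega),\quad \|x\|^2=\sum_i\omega_ix_i^2,\quad \operatorname{tr}_\omega M=\sum_i\omega_iM_{ii}.$$

For a positive semidefinite matrix $M$ and $\tau>0$, let

$$Q_\tau(M)=\tau(M\Omega+\tau I)^{-1},\qquad \Sigma_\tau(M)=Q_\tau(M)\,M\,Q_\tau(M)^\top .$$

Fix an integer $L\ge2$ and put $\zeta_L=\zeta/L^2$.

*Step 1: factors.* Pair up $n$ of the held-out observations into $n/2$ differences $\tilde Z=(Z-Z')/\sqrt2$. Let $\hat\Gamma$ be the average of the matrices $\tilde Z\tilde Z^\top$. With $\tau_j=\exp(-jL^5)$, take the first $j\in\{1,\dots,L^8\}$ that minimizes

$$\operatorname{tr}_\omega\Sigma_{\tau_j}(\hat\Gamma)-\operatorname{tr}_\omega\Sigma_{\tau_{j+1}}(\hat\Gamma).$$

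Set $\tau=\tau_j$, $\tau'=\tau_{j+1}$ and

$$\hat S=I-Q_\tau(\hat\Gamma),\qquad \hat s_i=\Sigma_{\tau'}(\hat\Gamma)_{ii}\wedge1 .$$

The use of two different scales is deliberate.

*Step 2: sign flips.* Index the other $n$ held-out observations by $g\in\{0,1\}^q$. Define

$$Y_b=n^{-1/2}\sum_g(-1)^{b\cdot g}E_g,\qquad b\in\{0,1\}^q.$$

For $b\ne0$ the signs sum to zero, so $Y_b$ is observed. We also observe $X=n^{-1/2}\sum_gZ_g=\nu+Y_0$, where $\nu=\sqrt n\,\theta$.

*Step 3: deconvolution.* For $k=1,2$ and $y\in\mathbb R^m$, let

$$\hat F_k(z;y)=\sum_ip^{(k)}_i\,\Psi\big(z-X_i+(\hat Sy)_i,\ \hat s_i\big),$$

$$\Psi(x,s)=\frac12+\frac1\pi\int_0^{L^2}\Big(1-\frac t{L^2}\Big)e^{st^2/2}\,\frac{\sin tx}{t}\,dt .$$

*Step 4: calibration.* Let $u(t,x,s)=(e^{-\mathrm itx+st^2/2}-1)/t$ and $U_{bi}(t)=u\big(t,(Y_b-\hat SY_b)_i,\hat s_i\big)$. Put

$$\hat M=\int_0^{L^2}\sum_{i,j}\omega_i\omega_j\Big|\frac1n\sum_{b\ne0}U_{bi}(t)\overline{U_{bj}(t)}\Big|\,dt,$$

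$$\hat e=\frac1L\vee 2L\Big(\frac{\hat M}{\zeta_L}\Big)^{1/2},\qquad \hat\kappa=L^2\vee\Big(\frac4{\zeta_Ln}\sum_{b\ne0}\|Y_b\|^2\Big)^{1/2}.$$

**Definition 2.1.** Call $y$ *plausible* if $\|y\|\le\hat\kappa$ and, in the one-sided case, $\hat F_2(-1/L;y)\le\hat e+1/L$. Let

$$B_L(R)=\sup_{y\text{ plausible}}\big\{\hat F_1(1/L;y)-\hat F_1(-1/L;y)\big\}+2\hat e+2/L,$$

with $B_L(R)=1$ if no $y$ is plausible. The bounding device is

$$\overline{\mathrm{FDP}}_\zeta(R)=1\wedge\min\{B_L(R):L\ge2,\ 4L^2\le\zeta n\},$$

with $\min\emptyset=\infty$ and $\overline{\mathrm{FDP}}_\zeta(\emptyset)=0$.

### 2.3. The certified procedure

A *rule* is a pair $(\varepsilon,R)$, where $\varepsilon\in(0,1)$ and $R$ is a possibly randomized function of the first $\lfloor(1-\varepsilon)N\rfloor$ observations. Its bound is computed with $n$ equal to the largest power of two not exceeding $\varepsilon N/2$. If $\varepsilon N<4$, the bound is set to 1.

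**Definition 2.2.** Given a list of rules $(\varepsilon_k,R_k)_{k\ge1}$, the *certified procedure* $\hat R$ rejects a largest set among the $R_k$, $k\le N$, that satisfy

$$\overline{\mathrm{FDP}}_{\zeta/(k(k+1))}(R_k)\le\alpha.$$

It rejects nothing if there is no such set.

## 3. Finite sample results

### 3.1. Validity and sharpness

**Theorem 3.1.** *Under* (Sym), *for all $m$, $N$ and $\theta\in\Theta^m$,*

$$\mathbb P\big(\mathrm{FDP}(R)\le\overline{\mathrm{FDP}}_\zeta(R)\big)\ge1-\zeta .$$

*Consequently, the certified procedure satisfies* (1) *for every list of rules.*

The next theorem is the core of the paper. Its constants do not depend on $m$, $R$, $\theta$ or the dependence.

**Theorem 3.2.** *There are an absolute constant $C$ and a constant $L_0=L_0(K)$ with the following property. Assume* (Mom), $L\ge L_0\vee\zeta^{-1}$ *and $n\ge\exp(L^{14})$. Put*

$$D=(N/n)^{1/2}\exp(L^{13}),\qquad \delta=6(N/n)^{1/2}/L .$$

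*Then, with probability at least $1-C/L$,*

$$\mathrm{FDP}(R)\le B_L(R)\le\frac{V^*_{D,\delta}(R)}{|R|}+\frac7L .$$

Such an $L$ satisfies $4L^2\le\zeta n$, so the upper bound also applies to $\overline{\mathrm{FDP}}_\zeta(R)$. Symmetry is not assumed here. Thus $B_L$ has coverage $1-C/L$ for asymmetric noise as well.

### 3.2. Confounded signals cannot be certified

Let $\bar\Phi$ be the standard normal tail function.

**Theorem 3.3.** *Let the noise be $\mathcal N(0,\Gamma)$, let $\mu\in\Theta^m$, and let $h$ be a $\delta$-compatible $D$-shift. Put $\mathcal A=\{i:|\mu_i-h_i|\le\delta<|\mu_i|\}$. There is $\tilde\mu\in\Theta^m$ with the following properties.*

1. *$\tilde\mu_i\ne0$ for all $i\in\mathcal A$.*
2. *$|\tilde\mu_i-\mu_i|\le\delta$ for all $i$, except in the one-sided case for at most $\delta m$ indices outside $\mathcal A$.*
3. *Every procedure $R'$ that satisfies* (1) *for all $\theta\in\Theta^m$, even one that knows $\Gamma$, obeys*

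$$\mathbb P_{\tilde\mu}\big(|R'\cap\mathcal A|>\alpha|R'|\big)\le\bar\Phi\big(\bar\Phi^{-1}(\zeta)-D\big).$$

Under $\tilde\mu$ the set $\mathcal A$ contains no true null. Yet the probability of certifying it is bounded away from 1, whatever $m$ and $N$, and tends to 0 with $\zeta$.

## 4. Asymptotic results

### 4.1. Setting and assumptions

Let $N\to\infty$. The dimension $m$, the noise distribution and $\mu$ may vary with $N$, subject to (Mom) with fixed $K$. The vector $\mu$ may be random and is independent of the noise. Conditions on it are understood in probability. Our main assumption is

$$\forall\eta>0\ \ \exists\delta>0\ \ \forall D<\infty:\qquad \mathbb P\big(V^*_{D,\delta}(\mathcal H_1)>\eta m_1\big)\to0.\tag{NoConf}$$

Its special case $D=0$ says that the nonzero effects do not accumulate at zero. We call that special case (Sep).

**Proposition 4.1.** *Condition* (NoConf) *holds in each of the following cases.*

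1. *Strong signals: $\min_{i\in\mathcal H_1}|\mu_i|\to\infty$.*
2. *Weakly dependent alternatives:* (Sep) *holds and $m_1^{-2}\sum_{i,j\in\mathcal H_1}\Gamma_{ij}^2\to0$.*
3. *Random sizes: $m_1\to\infty$ and, given $\mathcal H_1$, the nonzero effects are i.i.d. from a fixed atomless distribution.*
4. *Random locations, in the one-sided case:* (Sep) *holds, $m_1\to\infty$, $m_0/m$ is bounded away from zero and, given $m_1$, the set $\mathcal H_1$ is uniformly distributed.*

Cases 1, 3 and 4 allow any $\Gamma$, and all four allow arbitrarily small $m_1/m$. The random locations in case 4 are those of the uniform mixture model of Delattre and Roquain (2015).

### 4.2. Matching any procedure

**Theorem 4.2.** *Assume* (Mom) *and* (NoConf). *Let $(\varepsilon,R)$ be any rule with $\varepsilon$ fixed. For all $\eta>0$ and $\zeta\in(0,1)$,*

$$\mathbb P\big(|R|\ge\eta m_1,\ \overline{\mathrm{FDP}}_\zeta(R)>\mathrm{FDP}(R)+\eta\big)\to0.\tag{3}$$

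*If this rule has a fixed position in the list, and $\mathbb P(\mathrm{FDP}(R)\le\alpha')\to1$ for some $\alpha'<\alpha$, then*

$$|\hat R|\ge|R|-o_P(m_1).$$

The rule may be the Bayes rule for the true prior and the true noise distribution. It needs no error guarantee outside the sequence of models at hand. Its certified version makes asymptotically as many rejections, and satisfies (1) for every $\theta$ and every symmetric noise.

For Gaussian noise, (NoConf) is also necessary, up to small perturbations of the means. Suppose that a deterministic sequence satisfies (Sep) but not (NoConf). Then there is $c>0$ such that, for every small $\delta$, some fixed $D$ gives sets $\mathcal A$ in Theorem 3.3 with $|\mathcal A|\ge cm_1$ along a subsequence. Take any valid bound, and the procedure that rejects $\mathcal A$ when this bound is at most $\alpha$. By Theorem 3.3, the bound does not converge to $\mathrm{FDP}(\mathcal A)=0$ under $\tilde\mu$.

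Logarithmic rates are familiar in the estimation of a null proportion [Cai and Jin (2010)]. They govern the present problem too.

**Proposition 4.3.** (a) *In case 3 of Proposition 4.1, suppose that the effects have a bounded density. On the event $|R|\ge\eta m_1$,*

$$\overline{\mathrm{FDP}}_\zeta(R)\le\mathrm{FDP}(R)+O_P\big(\{\log(N\wedge m_1)\}^{-1/14}\big).$$

(b) *Let $\Theta=\mathbb R$, let the noise be $\mathcal N(0,I)$, and let the $\mu_i$ be i.i.d. $\mathcal N(0,1)$, so that $m_0=0$. Any bound on $\mathrm{FDP}(\{1,\dots,m\})$ with coverage $1-\zeta$ for all $\theta$ exceeds $(\log m)^{-1/2}/3$ with probability at least $1-\zeta-o(1)$ as $m\to\infty$.*

### 4.3. Independence is least favourable

Now let $m\to\infty$, and let the $\mu_i$ be i.i.d. from a fixed distribution $G=\pi_0\delta_0+(1-\pi_0)G_1$ on $\Theta$. Assume that $0<\pi_0<1$, $G_1(\{0\})=0$ and $\int x^2\,dG<\infty$. In the two-sided case, assume also that $G_1$ is atomless.

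For $v\in(0,1]$, let $X^v$ be $\mu_1$ plus an independent $\mathcal N(0,v)$ variable. Define

$$r_v(\alpha)=\sup\big\{\mathbb P(X^v\in J):\ \mathbb P(\mu_1=0,X^v\in J)\le\alpha\,\mathbb P(X^v\in J)\big\},$$

where $J$ ranges over Borel sets. Thus $r_1(\alpha)$ is the fraction of hypotheses rejected under independence by the oracle of Sun and Cai (2007), who knows $G$.

**Theorem 4.4.** *There is an explicit list of rules, depending neither on $G$ nor on the noise distribution, for which the following holds.*

(a) *For every sequence of noise distributions satisfying* (Mom),

$$|\hat R|/m\ge r_1(\alpha)-o_P(1).$$

(b) *If moreover $\Gamma-vI$ is positive semidefinite with bounded rank, for a fixed $v\in(0,1]$, then $|\hat R|/m\ge r_v(\alpha)-o_P(1)$.*

(c) *If the noise in* (b) *is Gaussian, then for every procedure $R'$ and every $\eta>0$,*

$$\mathbb P\big(|R'|/m\ge r_v(\alpha)+\eta,\ \mathrm{FDP}(R')\le\alpha\big)\to0.$$

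Taking $\Gamma=I$ in (c) shows that (a) cannot be improved. Parts (b) and (c) give exact asymptotic optimality under Gaussian equi-correlation $\rho\in[0,1)$, with $v=1-\rho$ unknown.

As an illustration, take the one-sided model with $\rho=1/2$, $\pi_0=0.8$, $G_1=\delta_2$, $\alpha=0.1$ and $\zeta=0.05$. When the factor equals its median, the critical values in equation (2) of Delattre and Roquain (2015) find, in the limit, less than 1% of the signals. The benchmarks $r_1$ and $r_{1/2}$ correspond to about 38% and 79% of the signals.

## 5. Conclusion and discussion

In location models, the asymptotic obstacle to FDP control is confounding between the signal and the factors. Without it, neither the strength of the dependence nor our ignorance of it forces the power below the optimum under independence.

Several limitations remain. The exponent $1/14$ is not optimized, and the supremum in Definition 2.1 is a nonconvex problem. The location structure is stronger than the invariance of null coordinates used by permutation envelopes. Finally, under confounding and for fixed $\zeta$, the radius $D$ in Theorem 3.2 is much larger than the radii for which the probability in Theorem 3.3 is small.

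The method can be combined with any other valid procedure. One runs that procedure at level $\zeta-\zeta'$ and ours at a small level $\zeta'$, and keeps the larger set. This preserves (1) and all our asymptotic power guarantees. Obtaining these guarantees at moderate sample sizes is the main open problem.

## 6. Proofs for finite sample results

We condition on $R$ throughout. For $x\in\mathbb R^m$, put $F_k(z;x)=\sum_ip_i^{(k)}\Psi(z-x_i,0)$. The function $\Psi(\cdot,0)$ is the distribution function of the symmetric Fejér density $(1-\cos L^2x)/(\pi L^2x^2)$. Hence

$$\Psi(-1/L,0)=1-\Psi(1/L,0)\le1/L.\tag{4}$$

Directly from the definitions,

$$\Psi(z-x-\xi,s)-\Psi(z-x,0)=\frac1\pi\int_0^{L^2}\Big(1-\frac t{L^2}\Big)\operatorname{Im}\big\{e^{\mathrm it(z-x)}u(t,\xi,s)\big\}\,dt.\tag{5}$$

### 6.1. Proof of Theorem 3.1

We first show that $\mathrm{FDP}(R)\le B_L(R)$ on the event

$$\|Y_0\|\le\hat\kappa,\qquad \sup_{k,z}|\hat F_k(z;Y_0)-F_k(z;\nu)|\le\hat e.\tag{6}$$

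In the one-sided case, $\nu\ge0$ and (4) give $F_2(-1/L;\nu)\le1/L$. So $Y_0$ is plausible in both cases. By (4) again,

$$F_1(1/L;\nu)-F_1(-1/L;\nu)\ge\mathrm{FDP}(R)-2/L,$$

and the claim follows.

Next condition on $\hat\Gamma$. Multiplying each $E_g$ by $(-1)^{c\cdot g}$ maps $Y_b$ to $Y_{b+c}$, with addition modulo 2. By (Sym), the distribution of $(Y_b)_b$ is invariant under these translations.

Let $W_b$ be a fixed nonnegative function of $Y_b$, and let $\Lambda>0$. The inequality $W_b>\Lambda n^{-1}\sum_{b'\ne b}W_{b'}$ is equivalent to $W_b>\Lambda(n+\Lambda)^{-1}\sum_{b'}W_{b'}$. It holds for at most $(n+\Lambda)/\Lambda$ indices $b$, and its probability is the same for all $b$. Therefore

$$\mathbb P\Big(W_0>\frac\Lambda n\sum_{b\ne0}W_b\Big)\le\frac1\Lambda+\frac1n.\tag{7}$$

For $\Lambda=4/\zeta_L\le n$, the right side is at most $\zeta_L/2$.

Apply (7) to $\|Y_b\|^2$ and to

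$$W_b=\sum_{k=1}^2\int_0^{L^2}\Big|\sum_ip_i^{(k)}e^{-\mathrm it\nu_i}U_{bi}(t)\Big|^2dt .$$

Since $\sum_kp_i^{(k)}p_j^{(k)}\le4\omega_i\omega_j$, we have $n^{-1}\sum_{b\ne0}W_b\le4\hat M$. Hence, with probability at least $1-\zeta_L$, both $\|Y_0\|\le\hat\kappa$ and $W_0\le16\hat M/\zeta_L$ hold. By (5) and the Cauchy–Schwarz inequality, the supremum in (6) is then at most $\pi^{-1}LW_0^{1/2}\le\hat e$.

The theorem follows from $\sum_{L\ge2}\zeta_L\le\zeta$ and $\sum_k1/(k(k+1))=1$. ∎

### 6.2. Three lemmas

Operator norms, inner products and orthonormality refer to the weighted norm $\|\cdot\|$. The operator $\Gamma\Omega$ is self-adjoint and nonnegative for this norm. Let $(\lambda_l,\psi_l)$ be its eigenvalues and an orthonormal eigenbasis. Then $\sum_l\lambda_l=\operatorname{tr}_\omega\Gamma\le1$ and

$$\Gamma=\sum_l\lambda_l\psi_l\psi_l^\top,\qquad \Sigma_\tau(\Gamma)=\sum_l\frac{\tau^2\lambda_l}{(\lambda_l+\tau)^2}\,\psi_l\psi_l^\top .\tag{8}$$

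The coefficients in the second sum are nondecreasing in $\tau$ and at most $\lambda_l\wedge\tau/4$. So, for $\tau'\le\tau$,

$$0\preceq\Sigma_{\tau'}(\Gamma)\preceq\Sigma_\tau(\Gamma)\preceq\Gamma,\qquad \sum_{i,j}\omega_i\omega_j\Sigma_\tau(\Gamma)_{ij}^2\le\tau/4.\tag{9}$$

Below, (Mom) holds, $\tau\le1$, $Q=Q_\tau(\Gamma)$ and $S=I-Q$. Every operator $Q_\tau(M)$ is a contraction.

**Lemma 6.1.** *For every $z\in\mathbb R^m$, the vector $Sz$ is a $\|z\|/(2\sqrt\tau)$-shift. Moreover, $\mathbb E|(QE_1)_i|^3\le8K^{3/4}\tau^{-3/2}$ for all $i$.*

*Proof.* We have $Sz=\Gamma a$ with $a=\Omega(\Gamma\Omega+\tau I)^{-1}z$, and

$$a^\top\Gamma a=\sum_l\frac{\lambda_l}{(\lambda_l+\tau)^2}\langle z,\psi_l\rangle^2\le\frac{\|z\|^2}{4\tau}.$$

Since $\Gamma_{ii}\le1$, the coordinates of a $D$-shift are bounded by $D$. Thus $|(QE_1)_i|\le|E_{1,i}|+\|E_1\|/(2\sqrt\tau)$. Finally, $\mathbb E\|E_1\|^4\le K$ by Jensen's inequality. ∎

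**Lemma 6.2.** *Let $\hat\Gamma$ be computed from $n'$ independent differences. With probability at least $1-4K/\sqrt{n'}$, we have $\operatorname{tr}_\omega\hat\Gamma\le2$ and, for all $\tau\le1$,*

$$\|Q_\tau(\hat\Gamma)-Q_\tau(\Gamma)\|_{\rm op}+\sum_i\omega_i\big|\Sigma_\tau(\hat\Gamma)_{ii}-\Sigma_\tau(\Gamma)_{ii}\big|\le\frac{8}{\tau\,(n')^{1/4}}.$$

*Proof.* Put $H=\hat\Gamma-\Gamma$ and $\chi=(n')^{-1/4}$. By (Mom), $\mathbb EH_{ij}^2\le2K/n'$. By Markov's inequality, with the stated probability,

$$\sum_i\omega_i|H_{ii}|\le\chi,\qquad \|H\Omega\|_{\rm HS}^2=\sum_{i,j}\omega_i\omega_jH_{ij}^2\le\chi^2.$$

Write $\hat Q=Q_\tau(\hat\Gamma)$. The identity $\hat Q-Q=-\tau^{-1}\hat QH\Omega Q$ gives $\|\hat Q-Q\|_{\rm op}\le\chi/\tau$. Since $\Sigma_\tau(M)=Q_\tau(M)^2M$,

$$\Sigma_\tau(\hat\Gamma)-\Sigma_\tau(\Gamma)=H+(\hat Q^2-Q^2)\hat\Gamma-(I-Q^2)H .$$

For any matrix $M$, the sum $\sum_i\omega_i|M_{ii}|$ is at most the trace norm of $M\Omega$. For the second term, this norm is at most $(2\chi/\tau)\operatorname{tr}_\omega\hat\Gamma\le4\chi/\tau$. For the third, it is at most $\|I-Q^2\|_{\rm HS}\,\chi\le2\chi/\tau$, because the eigenvalues of $I-Q^2$ are at most $2\lambda_l/\tau$. ∎

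**Lemma 6.3** (Lindeberg). *Let $v_1,\dots,v_n$ be independent centred vectors whose coordinates have third absolute moments at most $\beta_3$. Let $f$ be $C^3$, with $|f'''(x)[v,v,v]|\le\Lambda\sum_ip_i|v_i|^3$ for all $x,v$ and some probability vector $p$. Replacing $n^{-1/2}\sum_gv_g$ by a centred Gaussian vector with the same covariance changes the expectation of $f$ by at most $\Lambda\beta_3/\sqrt n$.*

*Proof.* Replace the summands one at a time by Gaussian vectors with the same covariance. The Taylor terms of order at most two cancel in expectation. The Gaussian third absolute moments are at most $2\beta_3$, so each step costs at most $\Lambda\beta_3n^{-3/2}/2$. ∎

### 6.3. Proof of Theorem 3.2

Call a quantity *negligible* if it is $O(L^{-c})$ for every $c$, with constants depending only on $c$ and $K$. We take $L\ge L_0(K)$ large and put $A=\exp(L^4)$. Note that

$$\tau\le e^{-L^5},\qquad \tau'/\tau=e^{-L^5},\qquad \tau'\ge e^{-2L^{13}},\qquad n\ge e^{L^{14}}.$$

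For $0<t\le L^2$ and $0\le s\le1$,

$$|u|\le A\min(1+|x|,\,1/t),\qquad |\partial_su|\le A,\qquad |\partial_x^ju|\le A\quad(j=1,2,3).\tag{10}$$

Also, $\Psi$ is $A$-Lipschitz in each argument for $s\in[0,1]$.

**Step 1: the two scales.** Condition on $\hat\Gamma$ in the event of Lemma 6.2, whose complement has negligible probability. Then $\tau$ and $\tau'$ are fixed. Write

$$\Sigma=\Sigma_\tau(\Gamma),\qquad \Sigma'=\Sigma_{\tau'}(\Gamma),\qquad s_i=\Sigma'_{ii},\qquad d_i=\Sigma_{ii}-s_i\ge0.$$

The $L^8$ increments in Step 1 of Section 2.2 sum to at most 2, so the smallest is at most $2L^{-8}$. Lemma 6.2 therefore gives

$$\sum_i\omega_id_i\le3L^{-8},\qquad \|\hat S-S\|_{\rm op}\le n^{-1/5},\qquad \sum_i\omega_i|\hat s_i-s_i|\le n^{-1/5}.\tag{11}$$

**Step 2: the calibration is small.** We show that $\mathbb E\hat M\le3L^{-10}$.

Let $U^\circ_{bi}=u(t,(QY_b)_i,s_i)$. By (10) and (11), replacing $U$ by $U^\circ$ changes the integrand of $\hat M$ by at most

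$$2A^2n^{-1/5}\cdot\frac1n\sum_{b\ne0}(1+\|Y_b\|)^2.$$

This has negligible expectation, since $\mathbb E\|Y_b\|^2\le1$. By (10), the range $t\le t_0:=e^{-L^5}$ contributes at most $4A^2t_0$ in expectation, which is also negligible.

Fix $t\ge t_0$. For $\xi\sim\mathcal N(0,\Sigma)$, let $\gamma_{ij}=\mathbb E\,u(t,\xi_i,s_i)\overline{u(t,\xi_j,s_j)}$. A direct computation gives

$$t^2\gamma_{ij}=e^{-(d_i+d_j)t^2/2}\big(e^{t^2\Sigma_{ij}}-1\big)+\big(1-e^{-d_it^2/2}\big)\big(1-e^{-d_jt^2/2}\big).$$

Since $|\Sigma_{ij}|\le1$, it follows that

$$|\gamma_{ij}|\le A|\Sigma_{ij}|+L^4d_id_j/4.\tag{12}$$

Now expand $\mathbb E|n^{-1}\sum_{b\ne0}U^\circ_{bi}\overline{U^\circ_{bj}}|^2$ as a sum over pairs $(b,b')$. The pairs with $b=b'$ contribute at most $(A/t_0)^4/n$.

For $b\ne b'$, the vectors $QY_b$ and $QY_{b'}$ are uncorrelated, so their Gaussian counterparts are independent. Apply Lemmas 6.1 and 6.3 to the four coordinates involved, with $\Lambda=64(A/t_0)^4$. The expectation of each such term is $|\gamma_{ij}|^2$ up to a negligible error.

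Hence $\mathbb E|n^{-1}\sum_{b\ne0}U^\circ_{bi}\overline{U^\circ_{bj}}|$ is at most $|\gamma_{ij}|$ plus a negligible term. By (9), (11) and (12), $\mathbb E\hat M$ is at most $\frac94L^{-10}$ plus a negligible term, as claimed.

Since $\zeta_L\ge L^{-3}$, we have $\hat e=1/L$ when $\hat M\le L^{-7}/4$. Likewise, $\hat\kappa=L^2$ when $n^{-1}\sum_{b\neq0}\|Y_b\|^2\le L/4$. By Markov's inequality, with probability at least $1-C/L$,

$$\hat e=1/L,\qquad \hat\kappa=L^2,\qquad \|Y_0\|\le L^2.\tag{13}$$

**Step 3: deconvolution is uniform over the factors.** Fix $t\in(0,L^2]$ and $p\in\{p^{(1)},p^{(2)}\}$, so that $p\le2\omega$. We show that

$$\mathbb E\sup_{\|z\|\le2L^2}\Big|\sum_ip_i\,e^{-\mathrm it(\nu_i-(Sz)_i)}\,u\big(t,(QY_0)_i,s_i\big)\Big|\le6L^{-4}.\tag{14}$$

*Discretization.* The eigenvalues of $S$ lie in $[0,1]$ and sum to at most $1/\tau$. So at most $4L^2A^2/\tau$ of them exceed $1/(4L^2A^2)$. The other eigendirections contribute at most $A^{-2}/2$ to $\|Sz\|$. By the volume bound for Euclidean balls, the set $\{Sz:\|z\|\le2L^2\}$ has an $A^{-2}$-net $\mathcal T$ with

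$$\log(4|\mathcal T|)\le\log4+\frac{4L^2A^2}{\tau}\log(1+8L^2A^2)\le\frac{A^3}\tau.$$

Since $|u|\le A/t$, moving $Sz$ to a net point changes the sum in (14) by at most $2/A$.

Let $f_l(\xi)$, $1\le l\le4|\mathcal T|$, be the real and imaginary parts, with both signs, of

$$\sum_ip_ie^{-\mathrm it(\nu_i-h_i)}u(t,\xi_i,s_i),\qquad h\in\mathcal T.$$

The left side of (14) is at most $2\,\mathbb E\max_lf_l(QY_0)+2/A$.

*Gaussian replacement.* As in Chernozhukov, Chetverikov and Kato (2013), we smooth the maximum. Let $f=\beta^{-1}\log\sum_le^{\beta f_l}$ with $\beta=n^{1/6}$. Then $0\le f-\max_lf_l\le A^3/(\tau\beta)$, which is negligible.

By (10), the $j$th derivative of $f_l$ in direction $v$ is bounded by $A\sum_ip_i|v_i|^j$, for $j=1,2,3$. Give the index $l$ probability proportional to $e^{\beta f_l}$. The third directional derivative of $f$ is the sum of the mean of $f_l'''$, of $3\beta\operatorname{Cov}(f_l'',f_l')$, and of $\beta^2$ times the third central moment of $f_l'$. By Hölder's inequality, it is bounded by $15\beta^2A^3\sum_ip_i|v_i|^3$.

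Lemmas 6.1 and 6.3 thus allow us to replace $QY_0$ by $\xi\sim\mathcal N(0,\Sigma)$. The cost is $O(A^3\tau^{-3/2}n^{-1/6})$, which is negligible.

*The Gaussian case.* By (9), we may write $\xi=\xi'+\xi''$ with independent $\xi'\sim\mathcal N(0,\Sigma')$ and $\xi''\sim\mathcal N(0,\Sigma-\Sigma')$. Then

$$u(t,\xi_i,s_i)=e^{-\mathrm it\xi_i''}\,u(t,\xi_i',s_i)+\frac{e^{-\mathrm it\xi_i''}-1}t .$$

The second term contributes at most $\sum_ip_i|\xi_i''|$ to every $f_l$. By (11), the expectation of this bound is at most $\sqrt6\,L^{-4}$. It carries no factor $A$, which is the reason for using two scales.

Given $\xi''$, the contribution of the first term is centred, because $\operatorname{Var}\xi_i'=s_i$. It is $2A$-Lipschitz in $\xi'$ for $\|\cdot\|$. By (8), it is therefore an $A\sqrt{\tau'}$-Lipschitz function of a standard Gaussian vector.

The expected maximum of $J$ centred $\Lambda$-Lipschitz functions of a standard Gaussian vector is at most $\Lambda\sqrt{2\log J}$ [Boucheron, Lugosi and Massart (2013), Chapters 2 and 5]. Here this gives $A(2A^3\tau'/\tau)^{1/2}$, which is negligible. This proves (14).

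**Step 4: conclusion.** For $\|y\|\le L^2$, put $x(y)=\nu-S(y-Y_0)$. Then

$$X-\hat Sy=x(y)+QY_0-(\hat S-S)y.$$

By (11), dropping the last term and replacing $\hat s$ by $s$ changes $\hat F_k(z;y)$ negligibly, uniformly in $y$ and $z$. On (13), we have $\|y-Y_0\|\le2L^2$. By (5), the remaining difference from $F_k(z;x(y))$ is at most the integral over $t\in(0,L^2]$ of the supremum in (14). This integral has expectation at most $6L^{-2}$.

By Markov's inequality, with probability at least $1-C/L$, both (13) and

$$\sup_{k,\ z,\ \|y\|\le L^2}\big|\hat F_k(z;y)-F_k(z;x(y))\big|\le1/L\tag{15}$$

hold. Taking $y=Y_0$ gives (6), and hence $\mathrm{FDP}(R)\le B_L(R)$.

Now let $y$ be plausible and write $x=x(y)$. By (4), an index with $|x_i|>2/L$ contributes at most $p_i^{(1)}/L$ to $F_1(1/L;x)-F_1(-1/L;x)$. By (13) and (15),

$$\hat F_1(1/L;y)-\hat F_1(-1/L;y)+2\hat e+\frac2L\le\frac{\#\{i\in R:|x_i|\le2/L\}}{|R|}+\frac7L .$$

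In the one-sided case, we also have $F_2(-1/L;x)\le3/L$. Each index with $x_i<-1/L$ contributes at least $1/(2m)$ to this quantity, so there are at most $6m/L$ such indices.

Finally, $(N/n)^{1/2}x=\mu-h$ with $h=(N/n)^{1/2}S(y-Y_0)$. By Lemma 6.1, $h$ is a $D$-shift, since $L^2\tau^{-1/2}\le\exp(L^{13})$. By the previous paragraph, $h$ is $\delta$-compatible. The count in the last display is therefore at most $V^*_{D,\delta}(R)$. ∎

### 6.4. Proof of Theorem 3.3

Let $\mu_i'=0$ on $\mathcal A$. Elsewhere, let $\mu_i'$ be the projection of $\mu_i-h_i$ onto $\Theta$. Put $\tilde\mu=\mu'+h$.

On $\mathcal A$, $\tilde\mu_i=h_i$ is within $\delta$ of $\mu_i$, is nonzero, and has the sign of $\mu_i$. Outside $\mathcal A$, $\tilde\mu_i$ equals $\mu_i$ in the two-sided case and $\mu_i\vee h_i$ in the one-sided case. This gives $\tilde\mu\in\Theta^m$ and properties 1 and 2.

Under $\mu'$, all indices in $\mathcal A$ are null, so the event in property 3 has probability at most $\zeta$. Write $h=\Gamma a$. The log-likelihood ratio of $\tilde\mu$ to $\mu'$ is

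$$a^\top\Big(N^{-1/2}\sum_jZ_j-\mu'\Big)-\tfrac12a^\top\Gamma a.$$

It is Gaussian with variance at most $D^2$. The Neyman–Pearson lemma gives property 3. ∎

## 7. Proofs for asymptotic results

### 7.1. Proof of Proposition 4.1

Every $D$-shift has the form $h_i=v_i^\top w$ with $|w|\le D$, where the $v_i$ are the rows of $\Gamma^{1/2}$ and $|v_i|\le1$.

*Cases 1 and 2.* Case 1 follows from $|h_i|\le D$. In case 2, the largest eigenvalue of $(\Gamma_{ij})_{i,j\in\mathcal H_1}$ is $o(m_1)$. Hence $\sum_{i\in\mathcal H_1}h_i^2=o(m_1)$, uniformly over $D$-shifts. An index with $|\mu_i-h_i|\le\delta$ has $|\mu_i|\le2\delta$ or $|h_i|>\delta$, and (Sep) concludes.

For the other cases we use a standard consequence of symmetrization and contraction [Boucheron, Lugosi and Massart (2013), Chapter 11]. Let $(x_j,\tilde v_j)$, $j\le l$, be independent with $|\tilde v_j|\le1$. Let $\varphi:\mathbb R\to[0,1]$ be $1/\delta$-Lipschitz. Then

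$$\mathbb E\sup_{|w|\le D}\Big|\frac1l\sum_{j\le l}\big\{\varphi(x_j+\tilde v_j^\top w)-\mathbb E\varphi(x_j+\tilde v_j^\top w)\big\}\Big|\le\frac{2+4D/\delta}{\sqrt l}.\tag{16}$$

*Case 3.* Let $G_1$ be the distribution of the effects. Take $\varphi$ equal to 1 on $[-\delta,\delta]$ and to 0 outside $[-2\delta,2\delta]$. Given $\mathcal H_1$, (16) yields

$$\mathbb E\,\frac{V^*_{D,\delta}(\mathcal H_1)}{m_1}\le\sup_xG_1([x-2\delta,x+2\delta])+\frac{2+4D/\delta}{\sqrt{m_1}}.\tag{17}$$

More precisely, the ratio is bounded by the first term plus a nonnegative variable whose mean is at most the second term. The first term tends to 0 with $\delta$, because $G_1$ is atomless. The second tends to 0 as $m_1\to\infty$.

*Case 4.* Take $\varphi$ equal to 0 on $(-\infty,\delta]$ and to 1 on $[2\delta,\infty)$. Apply (16) with $x_j=0$ to $l$ rows $v_i$ sampled uniformly with replacement.

The same bound holds for a uniform subset $I$ of size $l$. To see this, form $I$ by completing the distinct sampled indices at random to a set of size $l$. Given $I$, the mean of the empirical measure of the sample is uniform on $I$, and Jensen's inequality applies.

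Using the bound for both $\mathcal H_1$ and $\mathcal H_0$, we get, uniformly over $\delta$-compatible $D$-shifts,

$$\frac1{m_1}\sum_{i\in\mathcal H_1}\varphi(h_i)\le\frac1{m_0}\sum_{i\in\mathcal H_0}\varphi(h_i)+o_P(1)\le\frac{\delta m}{m_0}+o_P(1).$$

An index with $|\mu_i-h_i|\le\delta$ has $\mu_i\le3\delta$ or $\varphi(h_i)=1$. Again (Sep) concludes. ∎

### 7.2. Proof of Theorem 4.2

Choose $\delta$ in (NoConf) for the tolerance $\eta^2/2$. Note that $N/n\le4/\varepsilon$. Fix $L\ge L_0\vee\zeta^{-1}$ with $12/(L\sqrt\varepsilon)\le\delta$ and $7/L\le\eta/2$.

Apply Theorem 3.2 conditionally on $\mu$ and $R$. Its radius $D$ stays bounded as $N\to\infty$. By (2) and (NoConf), the probability in (3) has upper limit at most $C/L$. Letting $L\to\infty$ proves (3).

For the second claim, take any $\eta<\alpha-\alpha'$. With probability tending to 1, either $|R|<\eta m_1$ or $R$ is certified. In both cases, $|\hat R|\ge|R|-\eta m_1$. ∎

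### 7.3. Proof of Proposition 4.3

(a) Take $L=\lfloor\{\log(n\wedge m_1)\}^{1/14}\rfloor$ in Theorem 3.2. The first term in (17) is $O(1/L)$. The second is $O(L\exp(L^{13}-L^{14}/2))$. Markov's inequality and (2) give the result.

(b) Let $\phi$ be the standard normal density and $d=(\log m)^{-1/2}$. Let $G'$ be the distribution on $d\mathbb Z$ with weights proportional to $\phi(kd)$. By Poisson summation, $d\sum_k\phi(kd)=1+O(e^{-2\pi^2/d^2})$ and, uniformly in $x$,

$$d\sum_k\phi(kd)\phi(x-kd)=(\phi*\phi)(x)\big\{1+O(e^{-\pi^2/d^2})\big\}.$$

The sample mean is sufficient. So the distributions of the data under i.i.d. effects from $G'$ and from $\mathcal N(0,1)$ are at total variation distance $O(m^{1-\pi^2})$. Under $G'$, the ratio of $m_0/m$ to $d/\sqrt{2\pi}$ tends to 1 in probability. A valid bound thus exceeds $d/3$ with probability at least $1-\zeta-o(1)$ under either distribution. ∎

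### 7.4. Proof of Theorem 4.4

**The benchmark.** Let $\ell(x)=\mathbb P(\mu_1=0\mid X^v=x)$. The function

$$\frac1{\ell(x)}=1+\frac{1-\pi_0}{\pi_0}\int e^{(xy-y^2/2)/v}\,dG_1(y)$$

is finite and strictly convex. Hence $\ell(X^v)$ has no atoms, and each set $\{\ell<t\}$ is the complement of an interval.

Let $\bar\ell(r)$ be the average over $(0,r)$ of the quantile function of $\ell(X^v)$. It is continuous and strictly increasing on $(0,1]$. Among sets $J$ of probability $r$, the smallest value of $\mathbb P(\mu_1=0\mid X^v\in J)$ is $\bar\ell(r)$, attained by a sublevel set of $\ell$. Therefore $r_v(\alpha)=\sup\{r:\bar\ell(r)\le\alpha\}$, with $\sup\emptyset=0$.

It follows that, for every $0<r<r_v(\alpha)$, there are rationals $a_1<a_2$ such that $J=\mathbb R\setminus[a_1,a_2]$ satisfies

$$\mathbb P(X^v\in J)>r,\qquad \mathbb P(\mu_1=0\mid X^v\in J)<\alpha.\tag{18}$$

**The list of rules.** The rules are indexed by $\sigma\in\{0,1\}$ and by rationals $\varepsilon,\tau\in(0,1)$, $c$ and $a_1<a_2$, enumerated in any fixed order. Within a rule, the weights $\omega$ are uniform on $\{1,\dots,m\}$.

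Let $N'=\lfloor(1-\varepsilon)N\rfloor$ and $X'=(N')^{-1/2}\sum_{j\le N'}Z_j$. Compute $\tilde\Gamma$ from $\lfloor N'/2\rfloor$ differences of these observations. With independent standard normal variables $\gamma_i$, put

$$\tilde X_i=c+\big(Q_\tau(\tilde\Gamma)(X'-c\mathbf 1)\big)_i+\sigma\big(1-\Sigma_\tau(\tilde\Gamma)_{ii}\big)_+^{1/2}\gamma_i .$$

The rule selects $R=\{i:\tilde X_i\notin[a_1,a_2]\}$, or the empty set if $N'<2$.

**Parts (a) and (b).** Take $\sigma=v=1$ for (a), and $\sigma=0$ for (b). Let $Y=(N')^{-1/2}\sum_{j\le N'}E_j$ and

$$\xi_i=(QY)_i+\sigma\big(1-\Sigma_\tau(\Gamma)_{ii}\big)^{1/2}\gamma_i.$$

By Lemma 6.2,

$$\|\tilde X-\mu-\xi\|\le\varepsilon\|\mu\|+\|S(\mu-c\mathbf 1)\|+o_P(1).$$

Let $\bar\mu=\mathbb E\mu_1$. Since $\|S\|_{\rm HS}\le1/\tau$, we have $\mathbb E\|S(\mu-\bar\mu\mathbf 1)\|^2\le\operatorname{Var}(\mu_1)/(m\tau^2)\to0$. Hence

$$\|\tilde X-\mu-\xi\|\le\varepsilon(\mathbb E\mu_1^2)^{1/2}+|c-\bar\mu|+o_P(1).\tag{19}$$

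Next we claim that, for a constant $C'$ not depending on $\tau$,

$$\frac1{m^2}\sum_{i\ne j}|\operatorname{Cov}(\xi_i,\xi_j)|\le\sqrt\tau,\qquad \frac1m\sum_i|\operatorname{Var}\xi_i-v|\le C'\tau+o(1).\tag{20}$$

The first bound follows from (9). In case (a), all variances equal 1. In case (b), let $k_0$ bound the rank of $\Gamma-vI$. All but $k_0$ of the $\lambda_l$ equal $v/m$, and $vI=(v/m)\sum_l\psi_l\psi_l^\top$. By (8), the second average is at most $k_0(\tau/4+1/m)+2/(m\tau)$. This proves (20).

Fix $t\in\mathbb R$. By Lemmas 6.1 and 6.3 and the Gaussian characteristic function, uniformly in $i\ne j$,

$$\big|\mathbb E(e^{\mathrm it\xi_i}-e^{-vt^2/2})(e^{-\mathrm it\xi_j}-e^{-vt^2/2})\big|\le t^2\big(|\operatorname{Cov}(\xi_i,\xi_j)|+|\operatorname{Var}\xi_i-v|+|\operatorname{Var}\xi_j-v|\big)+o(1).$$

Let $f$ be the constant 1 or the indicator of $\{0\}$. Since $\mu$ and $\xi$ are independent, (20) gives

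$$\limsup\ \mathbb E\Big|\frac1m\sum_if(\mu_i)e^{\mathrm it\mu_i}\big(e^{\mathrm it\xi_i}-e^{-vt^2/2}\big)\Big|\le C''|t|\tau^{1/4}.$$

Let $\varphi$ be smooth with compact support. Fourier inversion, dominated convergence and the law of large numbers for the $\mu_i$ yield

$$\limsup\ \mathbb E\Big|\frac1m\sum_if(\mu_i)\varphi(\mu_i+\xi_i)-\mathbb Ef(\mu_1)\varphi(X^v)\Big|\le C_\varphi\tau^{1/4}.$$

Combine this with (19), and approximate the indicator of $[a_1,a_2]$ from above and below by such functions. For every $\eta>0$, we can then choose $\varepsilon$, $\tau$ and $c$ so that

$$\Big|\frac{|R|}m-\mathbb P(X^v\in J)\Big|\le\eta,\qquad \Big|\frac{V(R)}m-\mathbb P(\mu_1=0,X^v\in J)\Big|\le\eta,$$

with probability at least $1-\eta-o(1)$.

Condition (NoConf) holds by case 3 or 4 of Proposition 4.1. For small $\eta$, (18) and (3) show that this rule is certified and has size at least $rm$, with probability at least $1-\eta-o(1)$. The list contains such a rule for every $\eta$. Hence $\mathbb P(|\hat R|\ge rm)\to1$ for every $r<r_v(\alpha)$.

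**Part (c).** Write each $E_j$ as the sum of independent $\mathcal N(0,\Gamma-vI)$ and $\mathcal N(0,vI)$ vectors, and reveal the first components. Subtracting them from the data and taking normalized means gives i.i.d. copies $X_i^v$ of $X^v$.

Given all this information, the events $\{\mu_i=0\}$ are independent, with probabilities $\ell(X_i^v)$. So, for every procedure $R'$,

$$V(R')=\sum_{i\in R'}\ell(X_i^v)+O_P(\sqrt m).$$

Let $r=r_v(\alpha)+\eta$, which we may assume is at most 1. If $|R'|\ge rm$, the average of $\ell(X_i^v)$ over $R'$ is at least the average of the $\lceil rm\rceil$ smallest values. The latter converges in probability to $\bar\ell(r)>\alpha$, which proves (c). ∎
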